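# The almost sure limit of the MLE for multivariate right censored data, and the inconsistency of all its versions

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the nonparametric maximum likelihood estimator (MLE) of the joint distribution of $d\ge2$ continuous survival times under independent right censoring. This estimator has long been known to be non-unique, and it can be inconsistent. We determine its almost sure limit, which solves a concave transport problem. In the interior of the support of the fully censored observations, all versions of the MLE have the same limit. We prove that this limit is wrong for all bivariate models with positive continuous densities, and in every dimension when the densities are bounded above and below near the origin. Hence no rule for choosing among the maximizers restores consistency. We also show that the limit can put positive mass on the diagonal when the survival times are independent.

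## 1. Introduction

Let $T=(T_1,\dots,T_d)\in(0,\infty)^d$, $d\ge2$, be a vector of survival times with distribution $F_0$ and survival function $S_0(c)=\Pr(T>c)$. Vector inequalities hold in every coordinate. Let $C\in(0,\infty]^d$ be a vector of censoring times with distribution $G$, independent of $T$. We observe $n$ independent copies $(X^{(i)},D^{(i)})$ of
$$X=(T_1\wedge C_1,\dots,T_d\wedge C_d),\qquad D=\{j: T_j\le C_j\}\subseteq[d]=\{1,\dots,d\}.$$
An observation says that $T$ lies in the *observed set*
$$A=\{t\in K: t_j=X_j\text{ for }j\in D,\ t_j>X_j\text{ for }j\notin D\},\qquad K=[0,\infty]^d .$$
An MLE $\hat F_n$ is any probability measure on $K$ that maximizes $\prod_iF(A^{(i)})$, and $\hat S_n(c)=\hat F_n(t>c)$. Allowing mass at infinity does not change the maximal likelihood, so maximizers on $(0,\infty)^d$ are included.

We call $J\subset[d]$ *proper* if $J\neq\emptyset$ and $J\ne[d]$. Throughout we assume:

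**(A)** Each $T_j$ has a continuous distribution $F_{0j}$, and for each proper $J$ the law of $T_J=(T_j)_{j\in J}$ is absolutely continuous with respect to $\bigotimes_{j\in J}F_{0j}$.

This holds whenever $F_0$ has a density. For $d=2$ it only asks for continuous marginals.

For $d=1$ the MLE is the Kaplan–Meier estimator. Early work on the bivariate MLE includes Campbell (1981) and Hanley and Parnes (1983). That it can be inconsistent for continuous data goes back to Leurgans, Tsai and Crowley (1982) and Tsai, Leurgans and Crowley (1986). Van der Laan (1996) traced the difficulty to the singly censored observations, whose observed sets are half-lines containing no uncensored point. He repaired the estimator by widening these half-lines into strips. Prentice (2014) removed the non-uniqueness by changing the parametrization. Other estimators were studied by Dabrowska (1988) and Gill, van der Laan and Wellner (1995), and a related failure of Bayes estimators is treated by Ghosh et al. (2026).

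As far as we know, this literature leaves two basic questions open. Does the MLE converge, and if so to what? And can a good choice among the many maximizers be consistent? We answer both.

Our starting point is an idea of Maathuis and Wellner (2008), who treated interval censored survival times with continuous marks. Their observed sets include line segments, which are disjoint because the mark is continuous. They used this disjointness to rewrite the likelihood in terms of one mass per segment. They then identified the limit of the MLE by a population version of the rewritten problem, and compared this limit with the truth. Their segments are all parallel, and the result is a product-limit formula. In our model observed sets of different orientation cross, and the same programme leads to a transport problem.

Section 2 rewrites the likelihood. Section 3 gives the limit of the MLE and proves inconsistency. Section 4 shows that the limit can have a singular component. Examples follow in Section 5 and remaining questions in Section 6. The Appendix, Section 7, holds the more technical proofs.

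## 2. The likelihood in terms of labelled mass

### 2.1. Bivariate data

For $d=2$ an observed set is a point, a quadrant, a vertical half-line $\{x\}\times(b,\infty]$, or a horizontal half-line $(a,\infty]\times\{y\}$. Almost surely, parallel half-lines are disjoint and no half-line contains an uncensored point. However, a vertical and a horizontal half-line cross if $a<x$ and $b<y$. Mass at the crossing $(x,y)$ then enters two factors of the likelihood.

The MLE must therefore decide which half-lines to pair, while keeping its mass inside as many quadrants as possible. To follow this decision as $n\to\infty$, we label each piece of mass with the endpoints of the half-lines that contain it.

### 2.2. General dimension: the limiting log likelihood

A *configuration* $\omega=(t,\mathcal P,(z^J)_{J\in\mathcal P})$ consists of

- a *location* $t\in K$;
- a possibly empty family $\mathcal P$ of pairwise disjoint nonempty subsets of $[d]$;
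- for each $J\in\mathcal P$, a *label* $z^J\in K$ with $z^J\le t$ and $z_j^J=t_j$ for $j\in J$.

The configurations form a compact metric space, a finite disjoint union over $\mathcal P$. A *plan* is a probability measure $\Pi$ on this space. We write $F_\Pi$ for the law of $t$, and
$$S_\Pi(c)=F_\Pi(t\ge c),\qquad \mu_J(B)=\Pi(J\in\mathcal P,\ z^J\in B).$$
We call the $\mu_J$ the *label measures*. When $d=2$ we write $t=(x,y)$, and we call $z^{\{1\}}=(x,b)$ the *vertical* label and $z^{\{2\}}=(a,y)$ the *horizontal* label.

Let $P_J(B)=\Pr(X\in B,D=J)$, with empirical version $\mathbb P_{nJ}$. Note that $P_\emptyset(dc)=S_0(c)G(dc)$. For finite measures $\mu$ and $P$ let
$$\mathcal I(\mu\,|\,P)=\int\log\frac{d\mu^{ac}}{dP}\,dP\in[-\infty,\infty),$$
where $\mu^{ac}$ is the part of $\mu$ that is absolutely continuous with respect to $P$. This is concave in $\mu$. It equals $-\int\log(dP/d\mu)\,dP$ if $P\ll\mu$, and $-\infty$ otherwise. Define
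$$L(\Pi)=\sum_{J\ne\emptyset}\mathcal I(\mu_J\,|\,P_J)+\int\log S_\Pi\,dP_\emptyset, \tag{1}$$
and define $L_n$ in the same way with $\mathbb P_{nJ}$ in place of $P_J$. Maximizing (1) resembles the entropy-transport problems of Liero, Mielke and Savaré (2018), but we do not use their theory.

The MLE maximizes
$$\ell_n(F)=\frac1n\sum_{D^{(i)}\ne\emptyset}\log\{nF(A^{(i)})\}+\frac1n\sum_{D^{(i)}=\emptyset}\log F(A^{(i)}).$$
Almost surely, the uncensored values in each coordinate are distinct. Two observed sets can then meet only if their sets $D^{(i)}$ are disjoint. So each $t\in K$ defines a configuration, whose labels are the points $z^{D^{(i)}}=X^{(i)}$ with $t\in A^{(i)}$ and $D^{(i)}\neq\emptyset$.

Let $\Pi_n(F)$ be the image of $F$ under this map. Its location law is $F$, and $\mu_J\{X^{(i)}\}=F(A^{(i)})$ when $D^{(i)}=J\ne\emptyset$. Since $F(t>c)\le F(t\ge c)$, we obtain
$$\ell_n(F)\le L_n(\Pi_n(F)). \tag{2}$$

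## 3. Limit and inconsistency of the MLE

We first find the limit (Theorem 1). We then derive its optimality conditions, and use them to prove inconsistency for $d=2$ (Theorem 2) and for general $d$ (Theorem 3). Let $O\subseteq(0,\infty)^d$ be the interior of the support of $P_\emptyset$. If $T$ and $C$ have positive densities on $(0,\infty)^d$, then $O=(0,\infty)^d$.

**Theorem 1.** *The function $L$ has a finite maximum. There is a continuous function $S_\infty$ on $O$ such that $S_\Pi=S_\infty$ on $O$ for every maximizer $\Pi$. With probability one, the following holds for every sequence of MLEs. Each weak limit point of $\hat F_n$ equals $F_\Pi$ for some maximizer $\Pi$, and*
$$\hat S_n\to S_\infty\quad\text{uniformly on compact subsets of }O .$$

*Proof.* Consider the plan that puts the mass of $P_J$, $J\neq\emptyset$, on configurations with the single label $z^J=t$, and the mass of $P_\emptyset$ at $(\infty,\dots,\infty)$ without labels. It has $L>-\infty$. By Lemma 3 in the Appendix, $L$ is bounded above and upper semicontinuous, so it attains its maximum on the compact set of plans.

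If $\Pi$ and $\Pi'$ are maximizers, strict concavity of the logarithm in the last term of (1) gives $S_\Pi=S_{\Pi'}$ $P_\emptyset$-a.e. Both functions are continuous on $O$ by Lemma 5, so they agree there.

By Lemma 4, almost surely $\liminf_n\max_F\ell_n(F)\ge\max L$. Also $\mathbb P_{nJ}\to P_J$ weakly for all $J$, almost surely. On this event, suppose that $\Pi_n(\hat F_n)\to\Pi$ along a subsequence. Then (2) and Lemma 3 give $L(\Pi)\ge\max L$. By compactness, this proves the claim about limit points.

By Lemma 5, $\{t>c\}$ is a continuity set of every such limit point when $c\in O$. Hence $\hat S_n\to S_\infty$ pointwise on $O$. Monotonicity of $\hat S_n$ and continuity of $S_\infty$ make the convergence locally uniform. $\square$

Thus either all versions of the MLE are consistent on $O$, or none is. To decide which, fix a maximizer $\Pi$. Since $L(\Pi)$ is finite, $P_J\ll\mu_J$ for $J\neq\emptyset$, and $S_\Pi>0$ $P_\emptyset$-a.e. Fix finite Borel versions $u_J=dP_J/d\mu_J$, and put
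$$\gamma(dc)=\frac{P_\emptyset(dc)}{S_\Pi(c)},\qquad \Gamma(t)=\gamma(c\le t),\qquad s(\omega)=\sum_{J\in\mathcal P}u_J(z^J)+\Gamma(t).$$
We call $s(\omega)$ the *score* of $\omega$. A finite measure on configurations is *admissible* if its label measures satisfy $\mu_J'\ll\mu_J$ for all $J\neq\emptyset$. The next lemma is the analogue of the gradient condition for mixture likelihoods (Lindsay, 1983).

**Lemma 1.** *We have $s=1$ $\Pi$-a.e., and $s\le1$ $\Pi'$-a.e. for every admissible $\Pi'$. In particular $\Gamma\le1$.*

*Proof.* Let $\Pi'$ be an admissible plan. Put $q_J=d\mu'_J/d\mu_J$ for $J\neq\emptyset$, and $q_\emptyset=S_{\Pi'}/S_\Pi$. Then
$$0\ge\frac{L((1-\varepsilon)\Pi+\varepsilon\Pi')-L(\Pi)}{\varepsilon}=\sum_{J\subseteq[d]}\int\frac{\log\{1+\varepsilon(q_J-1)\}}{\varepsilon}\,dP_J .$$
For $\varepsilon\le1/2$ the integrands are bounded below, and they increase to $q_J-1$ as $\varepsilon\downarrow0$. The $P_J$ have total mass one. So by Fubini's theorem, $\int s\,d\Pi'=\sum_J\int q_J\,dP_J\le1$.

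Applying this to normalized restrictions of an admissible measure gives $s\le1$ a.e. For $\Pi'=\Pi$ all $q_J$ equal one, so $\int s\,d\Pi=1$ and $s=1$ $\Pi$-a.e. Finally, a point mass at an unlabelled configuration is admissible, which gives $\Gamma\le1$. $\square$

For $J\neq\emptyset$ define
$$V_J(B)=\int 1\{J\in\mathcal P,\ t\in B\}\,u_J(z^J)\,d\Pi .$$
Under the weighted measure $1\{J\in\mathcal P\}u_J(z^J)\,d\Pi$, the label $z^J$ has law $P_J$ and the location has law $V_J$. So $V_J$ describes where the limit places the observations of type $J$. The identity $s=1$ gives a self-consistency equation in the sense of Efron (1967):
$$F_\Pi(dt)=\sum_{J\ne\emptyset}V_J(dt)+\Gamma(t)F_\Pi(dt),\qquad V_{[d]}=P_{[d]}. \tag{3}$$

For $d=2$ we write $u,w,V,H$ for $u_{\{1\}},u_{\{2\}},V_{\{1\}},V_{\{2\}}$. Think of a label as travelling along its half-line from the endpoint to the location. The next lemma says that two such paths cannot cross. Its proof is the two-point exchange familiar from optimal transport (Villani, 2003).

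**Lemma 2.** *Let $d=2$, $x_0<x_1<x_2$ and $y_0<y_1<y_2$, with $P_\emptyset((x_1,x_2]\times(y_1,y_2])>0$. Then at least one of the following events is $\Pi$-null:*
$$E_1=\{\text{there is a vertical label},\ x_0<x\le x_1,\ b\le y_0,\ y>y_2\},$$
$$E_2=\{\text{there is a horizontal label},\ y_0<y\le y_1,\ a\le x_0,\ x>x_2\}.$$

*Proof.* Otherwise, draw $\omega$ from $\Pi(\cdot\,|E_1)$ and $\omega'$ from $\Pi(\cdot\,|E_2)$ independently, with locations $(x,y)$ and $(x',y')$. Then $x<x'$ and $y'<y$.

Place the vertical label of $\omega$ and the horizontal label of $\omega'$ at $(x,y')$. Place the remaining labels, if any, at $(x',y)$. These are two valid configurations with admissible laws. Their scores add up to
$$s(\omega)+s(\omega')+\gamma\big((x,x']\times(y',y]\big)>2,$$
which contradicts Lemma 1. $\square$

**Theorem 2.** *Let $d=2$ and $R=(\sigma_1,\tau_1)\times(\sigma_2,\tau_2)$, where $0\le\sigma_j<\tau_j\le\infty$. Suppose that $G$ is concentrated on $R^+=(\sigma_1,\tau_1]\times(\sigma_2,\tau_2]$ and charges every nonempty open subset of $R$. Suppose that $F_0$ has a density on $R$ that is bounded away from $0$ and $\infty$ on compact subsets. Then $R\subseteq O$, and $S_\infty\ne S_0$ on a nonempty open subset of $R$. Hence every version of the MLE is inconsistent.*

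The theorem covers all models in which $T$ and $C$ have positive continuous densities on $(0,\infty)^2$. It also allows atoms in $G$, such as those produced by the end of a study.

*Proof.* Since $S_0>0$ on $R$, we have $R\subseteq O$. Both $S_\infty$ and $S_0$ are continuous, so it suffices to derive a contradiction from $S_\Pi=S_0$ on $R$. Under this hypothesis $F_\Pi=F_0$ on $R$, and $S_\Pi=S_0$ on $R^+$ by left continuity.

*Step 1: a signed measure with zero marginals.* Let
$$V_0(B)=\Pr(T\in B,D=\{1\}),\qquad H_0(B)=\Pr(T\in B,D=\{2\}).$$
For $t\in R^+$, the last term of (3) gives the quadrant $[t_1,\infty]\times[t_2,\infty]$ the mass
$$\int\frac{S_\Pi(t\vee c)}{S_\Pi(c)}P_\emptyset(dc)=\int S_0(t\vee c)\,G(dc)=\Pr(T\ge t,D=\emptyset).$$
By (3), the measures $V+H$ and $V_0+H_0$ therefore agree on all these quadrants. Taking differences, they agree on $R$, and on every strip $I\times[\tau_2,\infty]$ with $I\subseteq(\sigma_1,\tau_1)$.

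The second marginals of $H$ and $H_0$ both equal that of $P_{\{2\}}$, which is concentrated on $(0,\tau_2)$. So $V$ and $V_0$ agree on these strips. Moreover, $V$ and $V_0$ have the same first marginal, and both are concentrated on $\{y>\sigma_2\}$. Hence $(V-V_0)(I\times(\sigma_2,\tau_2))=0$. Together with the symmetric argument, this shows that
$$h=(V-V_0)|_R=(H_0-H)|_R$$
has both marginals equal to zero. Also $|h|\le F_0$, because $V\le F_\Pi$ and $V_0\le F_0$.

*Step 2: an extremum.* By Step 1, the function $\Psi(x,y)=h((\sigma_1,x]\times(\sigma_2,y])$ is continuous on $R$ and tends to zero at the boundary. So it has a global maximum or minimum at some $(x^*,y^*)\in R$.

For small $\varepsilon>0$, take $I_1=(x^*,x^*+\varepsilon]$ and $I_2=(y^*-\varepsilon,y^*]$ in the case of a maximum. Take $I_1=(x^*-\varepsilon,x^*]$ and $I_2=(y^*,y^*+\varepsilon]$ in the case of a minimum. In both cases $h(I_1\times(\sigma_2,y^*])\le0\le h((\sigma_1,x^*]\times I_2)$, that is,
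$$V(I_1\times(\sigma_2,y^*])\le V_0(I_1\times(\sigma_2,y^*]),\qquad H((\sigma_1,x^*]\times I_2)\le H_0((\sigma_1,x^*]\times I_2). \tag{4}$$

*Step 3: crossing paths.* Define $E_1$ and $E_2$ as in Lemma 2, with $(x_0,x_1,x_2)=x^*+(-\varepsilon,\varepsilon,2\varepsilon)$ and $(y_0,y_1,y_2)=y^*+(-\varepsilon,\varepsilon,2\varepsilon)$. Using (4) and $V,V_0\le F_0$ on $R$, we find
$$\begin{aligned}\int_{E_1}u\,d\Pi&\ge P_{\{1\}}(I_1\times(0,y_0])-V(I_1\times(\sigma_2,y_2])\\&\ge P_{\{1\}}(I_1\times(0,y_0])-V_0(I_1\times(0,y_0])-F_0(I_1\times(y_0,y_2])\\&=\Pr(T_1\in I_1,\ T_1\le C_1,\ C_2\le y_0<T_2)-F_0(I_1\times(y_0,y_2]).\end{aligned}$$
Fix $\rho>0$ such that the square of radius $2\rho$ around $(x^*,y^*)$ is a compact subset of $R$. For $\varepsilon<\rho$ the probability in the last line is at least
$$\Pr(C_1>x^*+\rho,\ C_2<y^*-\rho)\,F_0(I_1\times(y^*,y^*+\rho)),$$
which is at least a positive constant times $\varepsilon$. The subtracted term is $O(\varepsilon^2)$. Thus $\Pi(E_1)>0$ for small $\varepsilon$.

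The second inequality in (4) gives $\Pi(E_2)>0$ in the same way. This contradicts Lemma 2. $\square$

In general dimension we use a local argument, which is given in the Appendix. We write $\lambda$ for Lebesgue measure.

**Theorem 3.** *Let $d\ge2$. Suppose that $\kappa\lambda\le F_0\le M\lambda$ and $G\ge\kappa\lambda$ on a cube $(0,\rho)^d$, for some positive constants $\kappa,M,\rho$. Then this cube lies in $O$, and each cube $(0,\varepsilon)^d$, $\varepsilon\le\rho$, contains a point at which $S_\infty\ne S_0$. Hence every version of the MLE is inconsistent.*

## 4. Spurious ties in the limit

Let $F_\infty$ be the measure on $O$ determined by $S_\infty$. It equals the restriction of $F_\Pi$ for each maximizer $\Pi$. We now show that $F_\infty$ need not have a density when $F_0$ and $G$ do. For $d=2$ put $\Delta_r=\{(t,t):0<t\le r\}$ and
$$\alpha(r)=\Pr(D=\{2\},\ X_1\le X_2\le r),\qquad \beta(r)=\Pr(D=\{1\},\ X_1<X_2\le r).$$
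Thus $\alpha$ counts pairs in which a censoring is followed by a failure, and $\beta$ counts the opposite order.

**Theorem 4.** *Let $d=2$, let $F_0$ and $G$ be exchangeable, and suppose that $(0,\tau)^2\subseteq O$. Then for $r<\tau$,*
$$F_\infty(\Delta_r)\ge2\{\alpha(r)-\beta(r)\},$$
*with strict inequality if $\beta(r)>0$.*

*Proof.* By concavity, we may take a maximizer that is invariant under interchanging the coordinates. Then $\Gamma$ is symmetric, $V(\Delta_r)=H(\Delta_r)$, and we may take $w(a,y)=u(y,a)$. Set $u=0$ or $w=0$ on configurations that lack the corresponding label. All statements about configurations below hold $\Pi$-a.e.

A horizontal label $(a,y)$ with $a\le y$ can be placed at $(y,y)$ together with its mirror image $(y,a)$. This construction is admissible, so Lemma 1 gives
$$2w+\Gamma(y,y)\le1. \tag{5}$$
Similarly, $2u+\Gamma(x,x)\le1$ if there is a vertical label with $b\le x$. The latter inequality also holds if there is no vertical label, since $\Gamma\le 1$.

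Suppose that a configuration has a horizontal label with $a\le y<\tau$, and that $x>y$. Any vertical label then has $b\le y<x$, so both inequalities apply. Adding them and using $u+w+\Gamma(x,y)=1$ gives $\gamma((y,x]^2)\le0$, which is impossible. Hence
$$a\le y<\tau\ \text{ implies }\ x\le y,\qquad\text{and by symmetry}\qquad b\le x<\tau\ \text{ implies }\ y\le x. \tag{6}$$
With $Z=\{(x,y):x<y\le r\}$, it follows from (6) that
$$H(Z)+H(\Delta_r)\ge\alpha(r),\qquad V(Z)\le\beta(r).$$

A configuration located in $Z$ that has a horizontal label satisfies $a\le x<y$. So (5) and $s=1$ give $u-w\ge\Gamma(y,y)-\Gamma(x,y)>0$. Therefore $H(Z)\le V(Z)$, with strict inequality unless $V(Z)=0$. We conclude that $H(\Delta_r)\ge\alpha(r)-\beta(r)$, strictly if $\beta(r)>0$. Finally, (3) gives $F_\Pi(\Delta_r)\ge V(\Delta_r)+H(\Delta_r)=2H(\Delta_r)$. $\square$

## 5. Examples

The first three examples show the size and nature of the error. The fourth shows that the density condition in Theorem 2 cannot simply be omitted. In Examples 1–3 the variables $T_1,T_2,C_1,C_2$ are independent.

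*Example 1.* Let $T_1,T_2$ be exponential with a common rate, and let $C_1,C_2$ be exponential with another common rate. Then $\alpha(r)=\beta(r)>0$. By Theorem 4, $F_\infty(\Delta_r)>0$ for every $r>0$, however light the censoring.

*Example 2.* Let $T_j$ have distribution function $t^2$ on $(0,1)$, and let $C_j$ be uniform on $(0,1)$. Observed failures have subdensity $2t(1-t)$, and observed censorings have subdensity $1-t^2$. Thus
$$\alpha(1)=\int_0^12t(1-t)(t-t^3/3)\,dt=\tfrac{13}{90},\qquad\beta(1)=\tfrac13\cdot\tfrac23-\tfrac{13}{90}=\tfrac7{90}.$$
Letting $r\uparrow1$ in Theorem 4, the limit of the MLE gives probability at least $2/15$ to the event $T_1=T_2$.

*Example 3.* Let $T_j$ be uniform on $(1,3)$ and $C_j$ uniform on $\{1,2\}$. Here $O$ is empty, but the limit can be computed directly. Once all types of observations have occurred, an MLE uses only the following masses, because any other mass can be moved to raise the likelihood:

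- $p$ on the uncensored points;
- $q$ on the crossings in $(1,2]^2$;
- $v_j$ on the parts beyond $2$ of the half-lines that have $D=\{j\}$ and start at $1$;
- $r_j$ on the half-lines that have $D=\{j\}$ and start at $2$;
- $z$ on $(2,\infty]^2$.

By concavity, observations of the same type receive equal mass. Up to a constant, $16\ell_n$ is then the following function, with its coefficients replaced by empirical versions:
$$\log p+\log z+\sum_{j=1}^2\{2\log(q+v_j)+\log r_j+2\log(v_j+r_j+z)\}.$$
Its unique maximizer on the simplex is
$$p=\tfrac1{12},\quad q=\tfrac13,\quad v_j=0,\quad r_j=\tfrac{3-\sqrt2}{12},\quad z=\tfrac{1+2\sqrt2}{12}.$$
Indeed, at this point the partial derivatives equal $12$ for $p,q,r_j,z$, and are smaller for $v_j$. Hence $\hat F_n((0,2]^2)\to5/12$ almost surely, whereas the true value is $1/4$. The marginal survival probability at $2$ tends to $(4+\sqrt2)/12\approx0.451$ instead of $1/2$.

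*Example 4.* Let $T_1=T_2$ be standard exponential, and let $C_1,C_2$ be independent standard exponential. Write $G(x,y)$ for the distribution function of $C$, and $\varphi(t)=1-G(t,t)$.

Consider the plan $\Pi$ that is located on the diagonal, has $\mu_{\{1,2\}}=P_{\{1,2\}}/\varphi$ and $\mu_{\{j\}}=2P_{\{j\}}/\varphi$, and pairs each vertical label with its mirror image. Here $\varphi$ is evaluated at the uncensored value. Then $F_\Pi=F_0$ and $\Gamma=G$, and we may take
$$u_{\{1,2\}}=1-G,\qquad u(x,b)=\varphi(x)/2,\qquad w(a,y)=\varphi(y)/2.$$
Since $2G(x,y)\le G(x,x)+G(y,y)$, every configuration has $s\le1$. The inequality $\log q\le q-1$ now gives $L(\Pi')-L(\Pi)\le\int s\,d\Pi'-1\le0$ for every plan $\Pi'$. So $\Pi$ is a maximizer, and the MLE is consistent by Theorem 1.

## 6. Discussion

Non-uniqueness does not explain the failure of the MLE under genuinely multivariate censoring. On $O$ it disappears as $n\to\infty$, and the common limit is wrong under the conditions of Theorem 2 or 3. The likelihood rewards a pairing of partially censored observations that is incompatible with a smooth $F_0$.

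The proof of Theorem 1 applies without change to any estimator for which $\ell_n$ is within $o(1)$ of its maximum. A consistent estimator must therefore depart substantially from this likelihood, as the estimators of van der Laan (1996) and Prentice (2014) do.

Some questions remain. For $d\ge3$ we need bounds on the densities at the origin, and we do not know whether the weaker hypotheses of Theorem 2 suffice. When $O$ is empty, as with a single censoring time for all coordinates, Theorem 1 restricts the limit points but does not assert convergence. We have also not studied the rate at which $\hat S_n$ approaches $S_\infty$.

## 7. Appendix

Lemmas 3 and 4 give the upper and lower bounds on the maximal likelihood, and Lemma 5 gives continuity of the limit. Lemma 6 is needed only for Theorem 3, whose proof ends the section. We write $\|\mu\|$ for total mass.

**Lemma 3.** *The function (1) is bounded above, and is jointly upper semicontinuous in the plan and the measures $(P_J)$ under weak convergence on the compact spaces involved.*

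*Proof.* The label measures depend continuously on the plan. For nonzero $\mu$ and $P$,
$$\mathcal I(\mu\,|\,P)=\|P\|\log\frac{\|\mu\|}{\|P\|}-\|P\|\,\mathrm{KL}\Big(\frac P{\|P\|},\frac\mu{\|\mu\|}\Big).$$
The Kullback–Leibler divergence of two probability measures on a Polish space is nonnegative and jointly lower semicontinuous under weak convergence (Dupuis and Ellis, 1997, Lemma 1.4.3). So $\mathcal I$ is bounded above and upper semicontinuous. If a limiting measure is zero, this follows from the bound $\mathcal I\le\|P\|\log(\|\mu\|/\|P\|)$.

For the last term of (1), the portmanteau theorem gives $\limsup S_{\Pi_n}(c_n)\le S_\Pi(c)$ whenever $\Pi_n\to\Pi$ and $c_n\to c$. Since $\log S_{\Pi_n}\le0$, Skorokhod's representation of the normalized integrating measures and Fatou's lemma complete the proof. The case $P_\emptyset=0$ is trivial. $\square$

**Lemma 4.** *For every plan $\Pi$ with $L(\Pi)>-\infty$, almost surely $\liminf_n\max_F\ell_n(F)\ge L(\Pi)$.*

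*Proof.* Delete every $J$-label that lies in a $P_J$-null set carrying the singular part of $\mu_J$. This leaves $L$ unchanged, so we may assume that $\mu_J\ll P_J$ for all $J\neq\emptyset$. Write $m=d\mu_{[d]}/dP_{[d]}$.

*The grid.* Fix $k\in\mathbb N$ and $\varepsilon>0$. On axis $j$ choose $0=\xi_{j0}<\dots<\xi_{jk}=\infty$ with $F_{0j}(\xi_{jl})=l/k$. For $\nu\in\{1,\dots,k\}^d$ let $Q_\nu=\prod_j(\xi_{j,\nu_j-1},\xi_{j\nu_j}]$, and let $Q_\nu=\emptyset$ for other $\nu$. Let $1_J$ be the indicator vector of $J$.

For proper $J$, assumption (A) and independence give $\mu_J\ll P_J\ll\bigotimes_{j\in J}F_{0j}\otimes G_{J^c}$, where $G_{J^c}$ is the law of $C_{J^c}$. After applying $F_{0j}$ to each coordinate $j\in J$, the measure $\mu_J$ has a density $g\in L^1(\lambda\otimes G_{J^c})$. Translation is continuous in $L^1$, so
$$\delta_{Jk}:=\sum_\nu|\mu_J(Q_\nu)-\mu_J(Q_{\nu-1_J})|\le\|g-g(\cdot-1_J/k)\|_1\to0,\qquad k\to\infty. \tag{7}$$

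*Matching labels to observations.* Almost surely, for large $n$, the cell $Q_\nu$ contains an observation with $D=J$ if and only if $P_J(Q_\nu)>0$. Consider a configuration with $[d]\notin\mathcal P$. For each of its labels $z^J\in Q_\nu$ with $P_J(Q_{\nu+1_J})>0$, choose uniformly an observation with $D=J$ and $X\in Q_{\nu+1_J}$. For $j\in J$ let $t_j^*$ be the $j$th coordinate of that observation. Set all remaining coordinates of $t^*$ equal to $\infty$.

Each finite $t_j^*$ lies in the grid interval following the one that contains $t_j$. This has two consequences. First, $t\ge c$ implies $t^*>c$ for finite $c$. Second, $t^*$ belongs to the observed set of every chosen observation. Indeed, a censored coordinate $X_j$ of the observation chosen for $z^J$ lies in the same grid interval as $z^J_j\le t_j$, so that $X_j<t^*_j$.

Let $F_n^*$ be the sum of four measures:

- the law of $t^*$ under $\Pi$, restricted to $\{[d]\notin\mathcal P\}$;
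- the measure $m\,\mathbb P_{n[d]}$;
- mass $\varepsilon/n$ at one point of each observed set;
- mass $\varepsilon$ at $(\infty,\dots,\infty)$.

Then $\|F_n^*\|\to1+2\varepsilon$ almost surely. We bound the terms of $\ell_n(F_n^*)$ by type.

*Proper $J$.* An observation of type $J$ in $Q_\nu$ has $nF_n^*(A)\ge\mu_J(Q_{\nu-1_J})/\mathbb P_{nJ}(Q_\nu)+\varepsilon$. The lower limit of the contribution of these observations is therefore at least
$$\sum_{\nu:P_J(Q_\nu)>0}P_J(Q_\nu)\log\Big\{\frac{\mu_J(Q_{\nu-1_J})}{P_J(Q_\nu)}+\varepsilon\Big\}\ \ge\ \mathcal I(\mu_J\,|\,P_J)-\frac{\delta_{Jk}}\varepsilon .$$
Here we used that $\log(\cdot+\varepsilon)$ is $1/\varepsilon$-Lipschitz on $[0,\infty)$, and then Jensen's inequality in each cell.

*Uncensored observations.* These contribute at least $\int\log(m+\varepsilon)\,d\mathbb P_{n[d]}$. Its limit is at least $\mathcal I(\mu_{[d]}|P_{[d]})$.

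*Fully censored observations.* The functions $m1\{t>c\}$, $c\in K$, form a Glivenko–Cantelli class, and $\mu_{[d]}$ has continuous marginals. So for large $n$ we have $F_n^*(t>c)\ge S_\Pi(c)+\varepsilon/2$ for all finite $c$. The lower limit of this contribution is at least $\int\log S_\Pi\,dP_\emptyset$.

Normalizing $F_n^*$, we obtain almost surely
$$\liminf_n\max_F\ell_n(F)\ge L(\Pi)-\varepsilon^{-1}\sum_{J\text{ proper}}\delta_{Jk}-\log(1+2\varepsilon).$$
Let $k\to\infty$, using (7), and then let $\varepsilon\to0$ along a sequence. $\square$

**Lemma 5.** *If $\Pi$ maximizes $L$ and $c\in O$, then $F_\Pi(t\ge c,\ t_j=c_j)=0$ for every $j$. In particular, $S_\Pi$ is continuous on $O$.*

*Proof.* Suppose that this event has positive probability. On it, delete the label whose index set contains $j$, if there is one, and replace $t_j$ by $\infty$. The deleted labels lie in $\{z_j=c_j\}$, which is $P_J$-null when $j\in J$. So the terms $\mathcal I(\mu_J|P_J)$ are unchanged.

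The function $S_\Pi$ does not decrease anywhere. It increases strictly at each $c'$ with $c'_j>c_j$ and $c'_l\le c_l$ for $l\ne j$. These points have positive $P_\emptyset$-measure because $c\in O$. Thus $L$ increases, a contradiction. $\square$

**Lemma 6.** *Let $\Pi$ be a maximizer and $J\ne\emptyset$. Let $(z,z')$ be a random pair with $z\le z'$ and $z_J=z_J'$, such that the laws of $z$ and $z'$ are absolutely continuous with respect to $\mu_J$. Then $u_J(z)\le u_J(z')$ almost surely.*

*Proof.* Given $(z,z')$, draw $\omega$ from the conditional law of $\Pi$ given $J\in\mathcal P$ and $z^J=z'$. The law of $\omega$ is absolutely continuous with respect to $\Pi$, so $s(\omega)=1$. Replacing the label $z'$ by $z$ gives a valid configuration with an admissible law. Its score is $1-u_J(z')+u_J(z)$, which is at most $1$ by Lemma 1. $\square$

**Proof of Theorem 3.** The cube $(0,\rho)^d$ lies in $O$, since $S_0>0$ and $G\ge\kappa\lambda$ there. Suppose that $S_\Pi=S_0$ on $N=(0,\varepsilon)^d$. We are free to decrease $\varepsilon$, and we take $\varepsilon\le\rho/2$. On $N$ we then have $F_\Pi=F_0$ and $\Gamma(t)=\Pr(C\le t)$. So (3) becomes
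$$\sum_{J\text{ proper}}V_J(dt)=\theta(t)F_0(dt),\qquad\theta(t)=1-\Pr(C\le t)-\Pr(C\ge t). \tag{8}$$
Outside the atoms of $G$ we have $\theta(t)\ge\Pr(C_1<t_1,C_2>t_2)>0$. Also $\theta\le\sum_j\Pr(C_j<\varepsilon)$ on $N$, and this bound tends to zero with $\varepsilon$.

Restricting $T_{J^c}$ and $C_J$ to have all coordinates in $(\rho/2,\rho)$ shows that $P_J\ge\kappa'\lambda$ on $N$, where $\kappa'=\kappa^2(\rho/2)^d$. Hence we can choose $\varepsilon$ so that, for all proper $J$,
$$V_J\le\tfrac12\kappa'\lambda,\qquad\kappa'\lambda\le P_J\ll\mu_J\qquad\text{on }N. \tag{9}$$

*Step 1: the score equation holds on a set of positive volume.* By (8), there is a family $\mathcal P_0$ of proper sets such that the event $\{\mathcal P=\mathcal P_0,\ t\in N\}$ has positive $\Pi$-probability. On this event the law of $t$ is absolutely continuous with respect to $\lambda$. Let
$$\Phi(t)=\sum_{J\in\mathcal P_0}u_J(t)+\Gamma(t).$$
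Take $t$ uniform on $N$, with family $\mathcal P_0$ and all labels equal to $t$. This is admissible by (9), so $\Phi\le1$ $\lambda$-a.e. on $N$.

On the other hand, Lemma 6 applied to the pairs $(z^J,t)$ gives $\Phi(t)\ge s(\omega)=1$ a.e. on the event above. Hence $E=\{t\in N:\Phi(t)=1\}$ satisfies $\lambda(E)>0$.

*Step 2: each $u_J$ is locally constant in some direction.* Let $J$ be proper, and let $e_j$ be the $j$th unit vector. For $j\notin J$ and rational $\eta>0$, let $N(J,j,\eta)$ be the Borel set of $z\in N$ such that $z_j+\eta<\varepsilon$ and
$$u_J(z+ve_j)=u_J(z)\quad\text{for a.e. }v\in(0,\eta).$$
We claim that these sets cover $N$ up to a $\lambda$-null set.

If not, there is a Borel set $B\subseteq N$ with $\lambda(B)>0$ that is disjoint from all of them. After removing a $\lambda$-null set, we may assume that $\mu_J\ll\lambda$ on $B$. By (9),
$$\int1\{J\in\mathcal P,\ z^J\in B\}\,u_J\,d\Pi=P_J(B)>V_J(B)\ge\int1\{J\in\mathcal P,\ t=z^J\in B\}\,u_J\,d\Pi .$$
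So labels in $B$ differ from their locations with positive probability. Hence, for some $j\notin J$ and some rational $\eta>0$, the event
$$Z=\{J\in\mathcal P,\ z^J\in B,\ z_j^J+\eta<t_j\wedge\varepsilon\}$$
has positive probability.

Draw $\omega$ from $\Pi(\cdot\,|Z)$, and independently draw $v$ uniformly from $(0,\eta)$. Replace $z^J$ by $z^J+ve_j$. The result is a valid configuration. The new label has a Lebesgue density on $N$, so the law of the new configuration is admissible by (9). Lemma 1 gives $u_J(z^J+ve_j)\le u_J(z^J)$ almost surely, and Lemma 6 gives the reverse inequality. Thus $z^J\in N(J,j,\eta)$ almost surely, which contradicts $z^J\in B$.

*Step 3: an alternating sum.* By Steps 1 and 2, there are $\eta>0$ and directions $j(J)\notin J$ such that
$$E'=E\cap\bigcap_{J\in\mathcal P_0}N(J,j(J),\eta)$$
has positive Lebesgue measure. By the Lebesgue density theorem, there is a cube in $N$ of side less than $\eta$ in which $E'$ has relative measure greater than $1-2^{-d}$.

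Draw two independent uniform points in this cube, and consider the box that they span. Each of its $2^d$ vertices is uniform on the cube, so with positive probability all vertices lie in $E'$. On that event, by Fubini's theorem, almost surely the box is nondegenerate and each $u_J$, $J\in\mathcal P_0$, takes equal values at the two ends of every edge in direction $j(J)$.

Now take the alternating sum of $\Phi$ over the vertices, with a positive sign at the top vertex. It is zero, because $\Phi=1$ at every vertex. Each $u_J$ contributes zero to it. The function $\Gamma$ contributes the $G$-measure of the half-open box, which is positive. This contradiction proves the theorem. $\square$

## References

Campbell, G. (1981). Nonparametric bivariate estimation with randomly censored data. *Biometrika* 68, 417–422.

Dabrowska, D. M. (1988). Kaplan–Meier estimate on the plane. *Ann. Statist.* 16, 1475–1489.

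Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations.* Wiley, New York.

Efron, B. (1967). The two sample problem with censored data. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.* 4, 831–853.

Ghosh, J. K., Hjort, N. L., Messan, C. and Ramamoorthi, R. V. (2026). Bayesian bivariate survival estimation. arXiv:2604.11819 (manuscript dated 2005).

Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Ann. Inst. H. Poincaré Probab. Statist.* 31, 545–597.

Hanley, J. A. and Parnes, M. N. (1983). Nonparametric estimation of a multivariate distribution in the presence of censoring. *Biometrics* 39, 129–139.

Leurgans, S., Tsai, W.-Y. and Crowley, J. (1982). Freund's bivariate exponential distribution and censoring. In *Survival Analysis* (J. Crowley and R. A. Johnson, eds.), IMS Lecture Notes 2.

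Liero, M., Mielke, A. and Savaré, G. (2018). Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Invent. Math.* 211, 969–1117.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11, 86–94.

Maathuis, M. H. and Wellner, J. A. (2008). Inconsistency of the MLE for the joint distribution of interval censored survival times and continuous marks. *Scand. J. Statist.* 35, 83–103. arXiv:math/0509084.

Prentice, R. L. (2014). Self-consistent nonparametric maximum likelihood estimator of the bivariate survivor function. *Biometrika* 101, 505–518.

Tsai, W.-Y., Leurgans, S. and Crowley, J. (1986). Nonparametric estimation of a bivariate survival function in the presence of censoring. *Ann. Statist.* 14, 1351–1365.

van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* 24, 596–627.

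Villani, C. (2003). *Topics in Optimal Transportation.* American Mathematical Society, Providence.
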